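# The Gaussian Many-Help-One Problem: A Deterministic View

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the quadratic Gaussian many-help-one problem, with any number of encoders and correlated observation noise, by comparing it with a deterministic model of signal levels. The region of the model is an explicit sum of polyhedra, one for each level. We show that it is an outer bound to within a constant, uniformly in the noise strengths and the distortion. For every choice of noise directions and almost every choice of signal gains, it is also achievable to first order. This determines the generalized degrees of freedom region. For three encoders the gap is a constant outside a small outage set. The scheme improves on Gaussian Berger–Tung coding by a factor that grows with the number of encoders, and the converse is strictly stronger than the cut-set bound.

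## 1 Introduction

A basic unsolved problem in distributed source coding is the rate region of the Gaussian many-help-one problem. Each of $K$ encoders observes one component of a Gaussian vector and describes it to a common decoder. The decoder wants a single variable, jointly Gaussian with the observations, to within a given mean squared error. Equivalently, $K$ sensors observe one source through correlated noise.

The region is known when the noises are independent [15, 16], and more generally when the variables form a Gauss–Markov tree [19]. In these cases the quantize-and-bin strategy of Berger and Tung [2] is optimal. It is not optimal in general. Following Körner and Marton [10], Krithivasan and Pradhan [11] showed that lattice codes can do better when the decoder wants the difference of two correlated observations. For that two-encoder problem, constant-gap results were obtained by Wagner [20] and by Maddah-Ali and Tse [12], the latter with the help of a binary expansion model. For more encoders and general correlation, we know of no earlier result that identifies even the leading term of the region.

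The present paper finds the leading term for any number of encoders. We use the method by which Bresler and Tse [3] treated the two-user interference channel, which builds on the model of Avestimehr, Diggavi and Tse [1]. Signals are written in binary, each noise is summarized by the level at which it begins, and the Gaussian problem is compared with a deterministic one in steps that each cost a controlled amount of side information.

The deterministic view shows what the earlier schemes miss. Suppose that the sensors suffer from $k$ common interferers. Cancelling them by a linear combination takes $k+1$ sensors, each reporting at full resolution. We show that the sum rate need only be $K/(K-k)$ times that of one interference-free sensor. Every sensor reports a few digits, chosen so that many different cancelling combinations can be formed from the same reports.

Several ingredients come from elsewhere. A single level resembles the repair of one symbol of a linear code. There, alignment attains the cut-set bound [5], and repair schemes can be described by dual codewords [9]. Sun [17, 18] has recently studied lossless distributed linear computation over finite fields, the closest counterpart of our problem, using alignment among the linear relations between the observations. Our frequency sets adapt the monomial construction of [4, 13]. The role of irrational gains is familiar from [7], and constant gaps outside an outage set were introduced in [14]. What is new here is the lossy real-valued problem with arbitrary noise directions and strengths, and the converse that separates its levels.

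## 2 Generalized Degrees of Freedom and Deterministic Model for One Interferer

### 2.1 Generalized Degrees of Freedom

Logarithms are to base 2. Describing a standard Gaussian source $S$ with distortion $D$ takes $\frac12\log(1/D)$ bits, which is the number of binary digits of $S$ that the decoder must learn.

With noisy observations, letting $D\to0$ for a fixed covariance is uninformative, since small distortions are usually infeasible. We instead let each noise have a standard deviation of the form $D^{\alpha/2}$, and divide the rates by $\frac12\log(1/D)$. The limit is the *generalized degrees of freedom region*.

For example, let two sensors observe $X_i=a_iS+D^{\alpha/2}Z$, with a common interferer $Z$ and $0<\alpha<1$. The first fraction $\alpha$ of the digits of $S$ lies above the interference, and either sensor can supply it. The remaining digits can be found only by subtracting the two observations. This suggests the region

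$$\alpha\,\{r_1+r_2\ge1\}+(1-\alpha)\,\{r_1\ge1,\ r_2\ge1\}.$$

Theorem 1 confirms this for almost all $a_1,a_2$.

### 2.2 Deterministic Source

For a real number or vector $x$, write
$$[x]_s=\lfloor 2^sx\rfloor$$
for its binary expansion truncated after $s$ places. *Level* $s\ge0$ is the digit of weight $2^{-s-1}$. The deterministic model treats a noise as absent from the levels above its magnitude, and as completely random on those below.

A new effect appears with three sensors. Let
$$X_1=Z,\qquad X_2=S+Z,\qquad X_3=\sqrt2\,S+Z, \tag{1}$$
and suppose that $L$ digits of $S$ are wanted. Two sensors would have to send $L$ digits each. Instead, let all three send the *lower half* of their first $L$ digits. Subtraction removes $Z$ and leaves the lower digits of both $S$ and $\sqrt2\,S$. Since $\sqrt2$ is irrational, these two pieces carry different information, and together they determine $S$. The sum rate falls from $2L$ to about $3L/2$. Section 5 makes this precise.

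## 3 Deterministic Many-Help-One Problem

The Gaussian problem is as follows. Let $S,Z_1,\dots,Z_J$ be independent standard Gaussians, and let
$$X=aS+\sum_{j=1}^J\sigma_jb_jZ_j,\qquad a,b_j\in\mathbb R^K,\quad \sigma_j\ge0. \tag{2}$$
Every centered jointly Gaussian pair $(S,X)$ with $\operatorname{Var}S=1$ has this form. We call $a$ the signal gains, $b_j$ the noise directions, and $\sigma_j$ the noise strengths. A noise private to sensor $i$ has as its direction the $i$th coordinate vector.

The samples are i.i.d. over time. Encoder $i$ maps $X_i^N$ to an index $W_i$ with at most $2^{NR_i}$ values. From $W=(W_1,\dots,W_K)$ the decoder forms $\hat S^N$, which must satisfy $\frac1N\mathbb E\|S^N-\hat S^N\|^2\le D$. Let $\mathcal R(D)$ be the closure of the set of achievable rate vectors. It is convex, by time-sharing. Distortions below $D_0=\operatorname{Var}(S|X)$ are infeasible, and we assume throughout that
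$$D>0,\qquad 2D_0\le D\le1.$$

We now pass to levels. Noise $j$ begins at level $\ell_j=\lfloor\log(1/\sigma_j)\rfloor$, with $\ell_j=\infty$ if $\sigma_j=0$. The linear combinations that cancel all the noise present at level $s$ form the subspace
$$V_s=\{u\in\mathbb R^K:\ u\cdot b_j=0\text{ whenever }\ell_j\le s\}.$$
Thus $V_0\supseteq V_1\supseteq\cdots$. Let $L$ be the largest integer such that $0\le L\le\frac12\log(1/D)$ and $V_s\ne\{0\}$ for all $0\le s<L$. The appendix shows that $L$ is within a constant of $\frac12\log(1/D)$.

A set $T$ of encoders is an *information set* of a subspace $V$ if the restriction map $V\to\mathbb R^T$ is bijective. If $T$ is an information set of $V_s$, then in the deterministic model the noise makes the digits outside $T$ independent of $S$ at level $s$. The encoders in $T$ should therefore supply one bit for that level. This motivates the definitions
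$$g_V(r)=\min_T\sum_{i\in T}r_i,\qquad \mathcal P(V)=\{r\in\mathbb R_+^K:\ g_V(r)\ge1\},$$
where the minimum is over the information sets of $V$. The *deterministic region* is the Minkowski sum
$$\mathcal R_{\det}=\sum_{s=0}^{L-1}\mathcal P(V_s),$$
taken to be $\mathbb R_+^K$ if $L=0$. It does not involve $a$, except through the range of allowed distortions. Write $\mathbf 1$ for the all-ones vector.

**Theorem 1.** *Fix $a,b_1,\dots,b_J$, and let $\mathbb F$ be the subfield of $\mathbb R$ generated by the entries of the $b_j$.*

*(i) There is a constant $c$ such that, for all noise strengths and distortions,*
$$\mathcal R(D)+c\mathbf 1\subseteq\mathcal R_{\det}.$$

*(ii) Suppose that $a_1,\dots,a_K$ are linearly independent over $\mathbb F$. For every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that, for all noise strengths and distortions,*
$$\mathcal R_{\det}+(\varepsilon L+c_\varepsilon)\mathbf 1\subseteq\mathcal R(D).$$

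Since $\mathbb F$ is countable, the condition in (ii) holds for almost every $a$, whatever the noise directions are.

Theorem 1 gives the generalized degrees of freedom region as a corollary. Put $\sigma_j=D^{\alpha_j/2}$, and let $V(t)$ be the orthogonal complement of $\{b_j:\alpha_j\le t\}$. If $V(1)\neq\{0\}$ and $a$ is as in (ii), then $D_0=o(D)$ and
$$\lim_{D\to0}\frac{\mathcal R(D)}{\frac12\log(1/D)}=\int_0^1\mathcal P(V(t))\,dt.$$

For many noise directions the gap is a constant. Call a subspace *rational* if it is spanned by integer vectors after the coordinates are rescaled by nonzero reals. Lines and hyperplanes are rational, since a spanning or normal vector can be rescaled to have entries in $\{0,1\}$. Hence every subspace is rational when $K\le3$.

**Theorem 2.** *Suppose that the orthogonal complement of every subset of $\{b_1,\dots,b_J\}$ is rational, as is always the case for $K\le3$. Let $a$ have a bounded density with bounded support. There is a constant $c$ with the following property. For all noise strengths, all $0<D\le1$ and all $0<\delta<1$, there is an outage set of probability at most $\delta$ such that every $a$ in the support and outside this set, with $2D_0\le D$, satisfies*
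$$\mathcal R(D)+c\mathbf 1\subseteq\mathcal R_{\det},\qquad \mathcal R_{\det}+\big(c+K\log(1/\delta)\big)\mathbf 1\subseteq\mathcal R(D).$$

Both theorems are proved in the appendix.

**Remark 1.** Some condition on $a$ is needed for achievability. If $X_1=X_2=Z$ and $X_3=S+Z$, then $R_3\ge\frac12\log(1/D)$, although $\mathcal R_{\det}$ contains $(L/2)\mathbf 1$. We do not determine the region for the exceptional gains. Nor do we claim a constant gap for $K\ge4$ beyond Theorem 2. Our constants depend on $a$ and on the noise directions, and have not been optimized.

## 4 Structure of Optimal Strategy for Deterministic Problem

This section establishes the three facts about the model that the proofs use. The first identifies the strategies needed at one level. For a set $E$ of encoders, let $V^E$ consist of the vectors of $V$ supported on $E$, and let $\mathbf 1_E$ be the indicator vector of $E$. The lemma is a form of Fulkerson's description of the blocker of the bases of a matroid [8].

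**Lemma 1.** *For $V\ne\{0\}$,*
$$\mathcal P(V)=\operatorname{conv}\left\{\frac{\mathbf 1_E}{\dim V^E}:V^E\ne\{0\}\right\}+\mathbb R_+^K.$$

*Proof.* If $T$ is an information set, restriction to $T\cap E$ is injective on $V^E$. So $|T\cap E|\ge\dim V^E$, and each of the listed points lies in $\mathcal P(V)$.

Conversely, let $r\in\mathcal P(V)$. Order the coordinates by increasing $r_i$ and take a basis of $V$ in echelon form. Its pivots form an information set $T$. Put $E_t=\{i:r_i>t\}$ and $d_t=\dim V^{E_t}$. The basis vector with pivot $i$ is supported on $E_t$ whenever $t<r_i$. Hence
$$\int_0^\infty d_t\,dt\ge\sum_{i\in T}r_i\ge1.$$
Since $r=\int_0^\infty\mathbf 1_{E_t}\,dt$, the vector $r$ dominates a convex combination of the points $\mathbf 1_{E_t}/d_t$ with $d_t>0$. ∎

A corner point has a simple meaning. The encoders in $E$ each send $1/d$ of a bit, where $d=\dim V^E$, and the decoder uses these reports in $d$ independent cancelling combinations.

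The second fact is that nothing is gained by spending surplus rate on deep levels. A similar separation of levels occurs in multilevel diversity coding [21].

**Lemma 2.** *Let $U_1\supseteq\dots\supseteq U_M\ne\{0\}$ be subspaces, let $\Delta_m>0$, and let $r^m\in\mathbb R_+^K$ satisfy*
$$\sum_{m\ge k}g_{U_m}(r^m)\ge\sum_{m\ge k}\Delta_m\qquad(k=1,\dots,M). \tag{3}$$
*Then $\sum_mr^m\in\sum_m\Delta_m\mathcal P(U_m)$.*

*Proof.* Each $g_U$ is homogeneous and superadditive. Every information set of $U_{m-1}$ contains one of $U_m$, so $g_{U_{m-1}}\ge g_{U_m}$ on $\mathbb R_+^K$.

The case $M=1$ is immediate. For $M>1$, put $\theta=\Delta_M/g_{U_M}(r^M)\le1$. Then $\theta r^M\in\Delta_M\mathcal P(U_M)$. Adding the remainder $(1-\theta)r^M$ to $r^{M-1}$ increases $g_{U_{M-1}}(r^{M-1})$ by at least $g_{U_M}(r^M)-\Delta_M$. So (3) holds for the first $M-1$ vectors, and induction finishes the proof. ∎

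The third fact allows the same reports to be reused when the cancelling combinations have irrational coefficients.

**Lemma 3.** *Let $\tau_1,\dots,\tau_k\in\mathbb F$ and $\varepsilon>0$. There are nonempty finite sets $\Omega,\Omega'\subset\mathbb F$ such that $\Omega$ is linearly independent over $\mathbb Q$, $|\Omega'|\le(1+\varepsilon)|\Omega|$, and every product $\tau_j\omega$ with $\omega\in\Omega$ is an integer combination of elements of $\Omega'$.*

*Proof.* Let $\Lambda_t$ be the additive group generated by the monomials of degree at most $t$ in $\tau_1,\dots,\tau_k$. It is finitely generated and torsion-free, hence free, and its rank lies between $1$ and $(t+1)^k$. As the ranks grow at most polynomially, some $t$ satisfies
$$\operatorname{rank}\Lambda_{t+1}\le(1+\varepsilon)\operatorname{rank}\Lambda_t.$$
Take $\Omega$ and $\Omega'$ to be bases of $\Lambda_t$ and $\Lambda_{t+1}$. ∎

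## 5 Examples

**Three sensors.** In (1), every $V_s$ is the plane $u_1+u_2+u_3=0$, whose information sets are the three pairs. Theorem 1(i) bounds the sum rate below by $3L/2-O(1)$.

For achievability, use the scheme of Appendix A.3 with modulus $Q=\lceil2^{1+L/2}\rceil$. Its loss is a constant plus the logarithm of the number of integers $|z|<2^L$ for which both $z$ and $\sqrt2\,z$ are at distance less than 1 from $Q\mathbb Z$. Such a $z$ equals $Qm$, where $|m|<Q/4$ and $\operatorname{dist}(\sqrt2\,m,\mathbb Z)<1/Q$. But $\operatorname{dist}(\sqrt2\,m,\mathbb Z)\ge1/(4|m|)$ for $m\ne0$, so $z=0$. The minimum sum rate is therefore
$$\tfrac34\log(1/D)+O(1),$$
with no outage set.

**Noise directions in general position.** Suppose that every set of $\dim V_s$ encoders is an information set of $V_s$, and that $a$ is as in Theorem 1(ii). Averaging the constraints shows that equal rates minimize the sum over $\mathcal P(V_s)$. The minimum sum rate is then
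$$\sum_{s=0}^{L-1}\frac{K}{\dim V_s}+o(L). \tag{4}$$
With $k<K$ interferers of unit strength and no other noise, this is $\frac K{K-k}L+o(L)$.

Compare Berger–Tung coding with Gaussian test channels of noise variances $q_1\le\dots\le q_K$, after relabeling. Even if the first $k$ observations are revealed exactly, the distortion is at least a constant times $\min(1,q_{k+1})$. So for small $D$ we need $q_{k+1}=O(D)$. Any $k+1$ observations have a nonsingular covariance, and hence the sum rate is at least $(k+1)L-O(1)$. A lattice code that computes one cancelling combination, as in [11], likewise uses $k+1$ sensors at rate about $L$ each. For $K=2k$, formula (4) is smaller by the factor $(k+1)/2$.

**The cut-set bound is not tight.** Take four sensors and two interferers in general position, with $\sigma_1=1$ and $\sigma_2=D^{1/4}$. Half of the levels have $\dim V_s=3$ and half have $\dim V_s=2$. By (4), the minimum sum rate is $5L/3+o(L)$.

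The cut-set bound is
$$\sum_{i\in T}R_i\ge\tfrac12\log\frac{\operatorname{Var}(S|X_{T^c})}{D}.$$
Up to constants, it asks nothing of a single encoder, $L/2$ of a pair, and $L$ of a larger set. It therefore allows $R_i=L/3+O(1)$, for a sum of only $4L/3+O(1)$.

## Appendix: Proof of the Approximation Theorems

Unless stated otherwise, $c$ denotes a positive constant that depends only on the $b_j$ and on an upper bound for $\|a\|$. Its value may change from line to line. As the strengths vary, only finitely many subspaces $V_s$ occur, so constants may be chosen uniformly over these subspaces.

We first check that
$$\tfrac12\log(1/D)\le L+c. \tag{5}$$
This is clear unless $V_L=\{0\}$. In that case the $b_j$ with $\sigma_j>2^{-L-1}$ span $\mathbb R^K$. The noise covariance is then at least $c^{-1}4^{-L}$ times the identity, so $1/D\le1/D_0\le1+c4^L$.

Both theorems are trivial or follow from Step 1 of A.2 when $L=0$, so assume $L\geq 1$. Divide the levels $0,\dots,L-1$ into maximal *blocks* on which $V_s$ is constant. There are $M\le K$ blocks. Block $m$ consists of the levels $s_{m-1}\le s<s_m$, has length $\Delta_m$, and has subspace $U_m$. Here $s_0=0$ and $s_M=L$. By convexity,
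$$\mathcal R_{\det}=\sum_{m=1}^M\Delta_m\mathcal P(U_m).$$

The next lemma plays the role of the side-information lemma of [3]. It says that a rounding error of bounded size costs a bounded number of bits.

**Lemma 4.** *If $Y$ is integer-valued and $\mathbb E(Y-f(\Theta))^2\le\kappa^2$ for some function $f$, then $H(Y|\Theta)\le\log(1+\kappa)+3$.*

*Proof.* Let $\xi$ be independent and uniform on $[-\frac12,\frac12]$. Then
$$H(Y|\Theta)=h(Y+\xi|\Theta)\le\tfrac12\log 2\pi e\left(\kappa^2+\tfrac1{12}\right).\qquad∎$$

### A.1 $\mathcal R(D)+c\mathbf 1\subseteq\mathcal R_{\det}$

Step 1 shows that the digits of the Gaussian observations behave like those of the deterministic model. Step 2 divides the rate of each encoder among the blocks. Step 3 shows that this division satisfies (3) up to a constant.

**Step 1: Entropies of the digits (lose a constant).**

**Lemma 5.** *Let $0\le s\le t$ be integers. Let $T$ be an information set of $V_s$, with complement $\bar T$. Then*

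*(a) $H([X_i]_t\mid[X_i]_s)\le t-s$ for each $i$;*

*(b) $H([X_{\bar T}]_t\mid[X]_s,S)\ge|\bar T|(t-s)-c$;*

*(c) $I(S;[X]_s)\le s+c$.*

*Proof.* Part (a) holds because $t-s$ digits take $2^{t-s}$ values.

For (c), let $Z=(Z_j)_j$, which is independent of $S$. By Lemma 4,
$$I(S;[X]_s)\le H([X]_s|Z)\le H([S]_s)+H([X]_s\mid[S]_s,Z)\le s+c.$$

For (b), assume that $\bar T$ is nonempty. Choose a basis of $V_s^\perp$ among the $b_j$ with $\ell_j\le s$. Let $\Theta$ consist of $S$ and all the $Z_j$ whose directions were not chosen.

Restriction from $V_s^\perp$ to $\mathbb R^{\bar T}$ is bijective. Indeed, the dimensions agree, and a vector supported on $T$ and orthogonal to $V_s$ must vanish. This has two consequences.

First, given $\Theta$, the vector $X$ is an affine function of $X_{\bar T}$ whose linear part has norm at most $c$. By Lemma 4,
$$H([X]_s|\Theta)\le H([X_{\bar T}]_s|\Theta)+c.$$

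Second, each chosen noise has $\sigma_j>2^{-s-1}$. So, given $\Theta$, the vector $X_{\bar T}$ is Gaussian with a covariance $\Sigma$ satisfying $4^s\Sigma\succeq c^{-1}\mathrm{Id}$.

Add an independent uniform point of the unit cube to $[X_{\bar T}]_s$. The result has conditional differential entropy $H([X_{\bar T}]_s|\Theta)$, and it differs from $2^sX_{\bar T}$ by at most 1 in each coordinate. Its conditional covariance is thus at most $2\cdot4^s\Sigma+2K\,\mathrm{Id}\preceq c\,4^s\Sigma$. The Gaussian bound on entropy gives
$$H([X_{\bar T}]_s|\Theta)\le h(X_{\bar T}|\Theta)+|\bar T|s+c.$$
In the other direction, a density on a unit cube has entropy at most zero, so
$$H([X_{\bar T}]_t|\Theta)\ge h(X_{\bar T}|\Theta)+|\bar T|t.$$
Part (b) follows from these three estimates and
$$H([X_{\bar T}]_t\mid[X]_s,S)\ge H([X_{\bar T}]_t|\Theta)-H([X]_s|\Theta).\qquad∎$$

**Step 2: Divide the rates among the blocks (lose nothing).** Fix a code of length $N$ with rates $R$ and distortion at most $D$. An encoder may use digits below level $L$, and we charge these to the last block.

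Since $W_i$ is a finite-valued function of $X_i^N$, martingale convergence gives $H(W_i\mid[X_i^N]_t)\to0$ as $t\to\infty$. Choose $t_M\ge L$ so that this entropy is at most 1 for every $i$, and put $t_m=s_m$ for $m<M$. Define
$$G_{m,i}=[X_i^N]_{t_m},\qquad G_m=(G_{m,i})_i,\qquad r_i^m=\tfrac1NI(W_i;G_{m,i}|G_{m-1,i}).$$
Because $G_{m-1,i}$ is a function of $G_{m,i}$, the chain rule gives $\sum_mr^m_i\le R_i$. It also gives, for each $k$,
$$H(W|G_{k-1})\le\sum_iH(W_i|G_{k-1,i})\le N\sum_{m\ge k}\sum_ir_i^m+K. \tag{6}$$

**Step 3: Subtract the rate spent on noise (lose a constant).** For each $m$, let $T_m$ be an information set of $U_m$ attaining $g_{U_m}(r^m)$. Lemma 5(a) gives
$$H(G_{m,i}|W_i,G_{m-1,i})\le N(t_m-t_{m-1})-Nr_i^m.$$
Combining this with Lemma 5(b), applied to each sample, we obtain
$$\begin{aligned}
I(W;G_m|G_{m-1},S^N)&\ge H(G_{m,\bar T_m}|G_{m-1},S^N)-\sum_{i\in\bar T_m}H(G_{m,i}|W_i,G_{m-1,i})\\
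&\ge N\sum_{i\in\bar T_m}r_i^m-Nc.
\end{aligned}$$
Summing over $m\ge k$ yields
$$H(W|G_{k-1},S^N)\ge N\sum_{m\ge k}\sum_{i\in\bar T_m}r_i^m-Nc. \tag{7}$$

The Gaussian rate-distortion bound gives $I(S^N;W)\ge NL$. By Lemma 5(c),
$$I(S^N;W|G_{k-1})\ge I(S^N;W)-I(S^N;G_{k-1})\ge N(L-s_{k-1}-c).$$
The left side is at most the right side of (6) minus that of (7). Therefore
$$\sum_{m\ge k}g_{U_m}(r^m)\ge\sum_{m\ge k}\Delta_m-c\qquad(k=1,\dots,M).$$
Since $g_{U_M}(\mathbf 1)\ge1$, adding $c\mathbf 1$ to $r^M$ makes (3) hold. Lemma 2 shows that $R+c\mathbf 1\in\mathcal R_{\det}$. The deterministic region is closed, so this proves Theorem 1(i). The constant is uniform over bounded sets of $a$, which also gives the first inclusion of Theorem 2.

### A.2 $\mathcal R_{\det}+(\varepsilon L+c_\varepsilon)\mathbf 1\subseteq\mathcal R(D)$

By Lemma 1 and time-sharing, it suffices to approach the corner points
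$$\sum_m\frac{\Delta_m}{d_m}\mathbf 1_{E_m},\qquad d_m=\dim U_m^{E_m}\ge1. \tag{8}$$
Step 1 reduces the task to making the digits of $S$ nearly known to the decoder. Step 2 reduces it to one block. Steps 3 and 4 construct and analyze the reports for that block.

**Step 1: From digits to distortion (lose a constant).** Suppose that encoder $i$ sends, for each sample, a function $\varphi_i(X_i)$ with at most $2^{\rho_i}$ values. Write $\varphi=(\varphi_i(X_i))_i$. We claim that
$$\rho+\big(H([S]_L|\varphi)+c\big)\mathbf 1\in\mathcal R(D). \tag{9}$$

Write $\mathbb E[S|X]=\sum_iw_iX_i$, and put
$$\beta=\frac{\sqrt D}{2K},\qquad A=\sum_i\lfloor w_iX_i/\beta\rfloor.$$
Then $|\beta A-\mathbb E[S|X]|\le\sqrt D/2$. By orthogonality,
$$\mathbb E(S-\beta A)^2\le D_0+D/4\le3D/4.$$
Together with (5) and Lemma 4, this gives $H(A\mid[S]_L)\le c$. Hence $H(A|\varphi)\le H([S]_L|\varphi)+c$.

The sum $A$ is conveyed by the method of Körner and Marton [10]. We use the fact that linear codes attain the Slepian–Wolf bound [6]: an i.i.d. source over a prime field can be recovered with vanishing error probability from a linear syndrome and finite-valued side information, at any rate above its conditional entropy.

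Fix a prime $q$ and such a code for $A\bmod q$ with side information $\varphi$. Each encoder sends the syndrome of its own sequence of terms $\lfloor w_iX_i/\beta\rfloor\bmod q$. The decoder adds the syndromes, recovers $A\bmod q$, and outputs $\beta$ times the representative of least absolute value.

By dominated convergence, the distortion of this estimate is below $7D/8$ for large $q$. For fixed $q$ the output is bounded, so decoding errors add a vanishing distortion as $N\to\infty$. This proves (9).

**Step 2: One block at a time (lose a constant).** We use a separate report $\varphi^m$ for each block. By the chain rule,
$$H([S]_L|\varphi)\le H([S]_0)+\sum_mH([S]_{s_m}\mid[S]_{s_{m-1}},\varphi^m), \tag{10}$$
and $H([S]_0)\le c$.

Fix a block and drop the index $m$. Write $t=s_m$, $Y=[S]_t$ and $Y_0=[S]_{s_{m-1}}$. Let $v_1,\dots,v_d$ be a basis of $U^E$. Every noise that $U$ does not cancel has $\sigma_j\le2^{-t}$. Consequently
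$$\mathbb E\big(2^tv_k\cdot X-(v_k\cdot a)Y\big)^2\le c\|v_k\|^2. \tag{11}$$

The decoder will learn residues of multiples of $Y$. The following lemma measures what they reveal.

**Lemma 6.** *Let $Q\ge2$ be an integer, let $\theta_1,\dots,\theta_e$ be real, and put $\psi=(\lfloor\theta_lY\rfloor\bmod Q)_l$. Let $\nu$ be the number of integers $z$ with $|z|<2^\Delta$ and*
$$\operatorname{dist}(\theta_lz,Q\mathbb Z)<1\quad\text{for all }l.$$
*Then $H(Y|Y_0,\psi)\le\log\nu$.*

*Proof.* If two values of $Y$ give the same $Y_0$ and $\psi$, their difference is one of these integers $z$. So at most $\nu$ values are consistent with any pair $(Y_0,\psi)$. ∎

**Step 3: Aligned reports.** Let $0<\varepsilon\le1$. The space $U^E$ is defined by equations over $\mathbb F$, so we may take $v_1,\dots,v_d\in\mathbb F^K$. Apply Lemma 3 to their entries to get $\Omega$ and $\Omega'$. Consider the $p=d|\Omega|$ numbers
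$$\theta_{\omega,k}=\omega\,(v_k\cdot a),\qquad\omega\in\Omega,\quad 1\le k\le d.$$

These are linearly independent over $\mathbb Q$. Indeed, a rational relation $\sum q_{\omega,k}\theta_{\omega,k}=0$ says that the vector $\sum_k(\sum_\omega q_{\omega,k}\omega)v_k\in\mathbb F^K$ is orthogonal to $a$. By the hypothesis on $a$, this vector is zero. Independence of the $v_k$, and then of $\Omega$, forces every $q_{\omega,k}$ to vanish.

Let $Q>4$ be an integer and let $\gamma_1,\dots,\gamma_n\in[1,2]$, all to be chosen. Each encoder $i\in E$ reports
$$\lfloor\gamma_l\,\omega'\,2^tX_i\rfloor\bmod Q,\qquad 1\le l\le n,\quad\omega'\in\Omega'.$$
This costs $n|\Omega'|\log Q$ bits. The other encoders send nothing for this block.

Fix $l,\omega,k$, and express each $\omega v_{k,i}$ as an integer combination of $\Omega'$. Applying these coefficients to the reports and summing over $i\in E$, the decoder obtains the residue modulo $Q$ of an integer that differs from $\gamma_l\omega2^tv_k\cdot X$ by a bounded amount.

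By (11), this integer differs from $\lfloor\gamma_l\theta_{\omega,k}Y\rfloor$ by an error with bounded second moment. The bound depends on $a$, the $v_k$, $\Omega$ and $\Omega'$. It does not depend on $Q$, the $\gamma_l$, $t$, or the strengths. By Lemma 4 the error has entropy at most some $c_1$ with the same dependence.

Giving all $np$ errors to the decoder reveals every residue $\lfloor\gamma_l\theta_{\omega,k}Y\rfloor\bmod Q$. Hence
$$H(Y|Y_0,\varphi^m)\le\log\nu+np\,c_1, \tag{12}$$
where $\nu$ is the count of Lemma 6 for the multipliers $\gamma_l\theta_{\omega,k}$.

**Step 4: Choice of parameters (lose $4\varepsilon\Delta$ plus a constant).** Fix $Q$ so large that
$$\frac{\log Q}{\log(Q/4)}\le1+\varepsilon,\qquad\frac{c_1}{\log(Q/4)}\le\varepsilon.$$

The Kronecker–Weyl theorem states that a line whose direction has rationally independent coordinates is equidistributed in the torus. Apply it to the line $x\mapsto(x\theta_{\omega,k})_{\omega,k}$ in $(\mathbb R/Q\mathbb Z)^p$. For $\gamma$ uniform on $[1,2]$, it gives
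$$\Pr\{\operatorname{dist}(\gamma\theta_{\omega,k}z,Q\mathbb Z)<1\text{ for all }\omega,k\}\to(2/Q)^p\qquad\text{as }|z|\to\infty.$$
So this probability is at most $(4/Q)^p$ for $|z|>z_0$, where $z_0$ does not depend on $t$ or $\Delta$.

Take
$$n=\left\lceil\frac{\Delta}{p\log(Q/4)}\right\rceil,$$
and draw the $\gamma_l$ independently and uniformly. Then
$$\mathbb E\nu\le2z_0+1+2^{\Delta+1}(4/Q)^{pn}\le2z_0+3.$$
Fix values of the $\gamma_l$ for which $\nu$ obeys this bound. By (12), the residual entropy of the block is at most $\varepsilon\Delta+c_\varepsilon$. Each encoder in $E$ spends
$$n|\Omega'|\log Q\le(1+\varepsilon)^2\frac\Delta d+|\Omega'|\log Q\le\frac\Delta d+3\varepsilon\Delta+c_\varepsilon$$
bits.

There are finitely many pairs $(U,E)$, so $c_\varepsilon$ can be chosen independently of the strengths and of $D$. By (9) and (10), each corner point (8) is achievable with an additional $4\varepsilon L+c_\varepsilon$ bits per encoder. Renaming $\varepsilon$ proves Theorem 1(ii).

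### A.3 Rational Noise Directions

We finish the proof of Theorem 2. Constants may now also depend on the density of $a$. Steps 1 and 2 of A.2 apply unchanged, and Steps 3 and 4 are replaced by a simpler scheme.

Since $U$ is rational, $U^E$ has a basis with entries $v_{k,i}=\lambda_iz_{k,i}$, where the $\lambda_i$ are nonzero reals and the $z_{k,i}$ are integers. Each encoder $i\in E$ reports the single residue
$$\lfloor\lambda_i2^tX_i\rfloor\bmod Q.$$
Put $\theta_k=v_k\cdot a$. The decoder forms the $d$ combinations with coefficients $z_{k,i}$. As in Step 3, it follows from (11) and Lemmas 4 and 6 that, for any $Q\ge2$,
$$H(Y|Y_0,\varphi^m)\le\log\nu+c,$$
where $\nu$ is the count for the multipliers $\theta_1,\dots,\theta_d$.

The vector $(\theta_1,\dots,\theta_d)$ has a bounded density supported on a cube $[-\kappa,\kappa]^d$, with $\kappa\ge1$. Take
$$Q=\lceil\kappa2^{\Delta/d}\rceil+1,$$
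so that the report costs at most $\Delta/d+c$ bits.

Suppose first that $d=1$. For $|z|<2^\Delta$ we have $|\theta_1z|<Q-1$, so an integer $z$ is counted only if $|\theta_1z|<1$. Thus $\nu\le1+2/|\theta_1|$.

Suppose next that $d\ge2$. For $z\ne0$, the set of $\theta\in[-\kappa,\kappa]$ with $\operatorname{dist}(\theta z,Q\mathbb Z)<1$ has length at most $c(1/Q+1/|z|)$. Therefore
$$\mathbb E\nu\le1+c\sum_{0<|z|<2^\Delta}\big(Q^{-d}+|z|^{-d}\big)\le c.$$

In both cases $\Pr\{\nu>x\}\le c/x$ for all $x\geq 1$. There are at most $K2^K$ choices of a block and a set $E$. So, outside a set of gains of probability at most $\delta$, all the counts are at most $c/\delta$. For these gains, (9) and (10) show that every corner point (8) is achievable with an additional $K\log(1/\delta)+c$ bits per encoder. Time-sharing completes the proof. ∎
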